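\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newcommand{\K}{\overline{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{The Stable-Like Process over an Infinite Extension of a Local
Field as a Poisson Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the union of a tower of finite extensions of a local field
of characteristic zero. Kochubei proved that a fractional
differentiation operator on the dual space $\K$ generates a cadlag
Markov process with an invariant Gaussian measure. We give a short
elementary proof. In suitable coordinates the measure is a product of
Haar measures, and the process is the sum of a uniformly convergent
series of compound Poisson processes. His theorems on the measure and
on its Fourier transform are obtained along the way.
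\end{abstract}

\section{Introduction}

Fractional differentiation over a local field and the jump processes
attached to it are classical subjects [VVZ, AK]. Much is also known
about L\'evy processes on totally disconnected locally compact groups
[E2, DF, Ap]. In infinite dimensions, Evans [E1] identified the
non-Archimedean Gaussian measures with Haar measures on compact
modules, while Kochubei [Ko1] and Yasuda [Y] constructed measures on
completions of infinite extensions of a local field.

The main result of [Ko1], its Theorem 3, concerns an operator
$D^\alpha$, $\alpha>0$, on the dual $\K$ of such an extension $K$. It
states that $-D^\alpha$ generates a stochastically continuous cadlag
Markov process which preserves a Gaussian measure $\mu$. The proof
there derives a hyper-singular integral formula by analytic
continuation. From this formula it deduces, by a maximum principle, the
positivity of a heat kernel on each field of the tower. It then passes
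to $\K$ by a $p$-adic Minlos theorem and applies the Kinney--Dynkin
criterion. The sequels [Ko2, Ko3] rely on this construction. They show,
among other things, that $\mu$ is the Haar measure of a compact group
$S$ whose characters diagonalize $D^\alpha$, and they study the L\'evy
measure. A multiplicative analogue is treated in [Ko4], again through an
explicit kernel.

On an ultrametric space with compact balls there is a simpler approach,
due to Bendikov, Grigor'yan, Pittet and Woess [BGPW]: the semigroup is
a mixture of averages over balls. It does not apply as it stands to
$D^\alpha$. Their balls have positive measure, whereas the subgroups of
$S$ over which one has to average are $\mu$-null as soon as they are
small.

In this paper we write down the paths of the process. An orthogonal
basis of $K$ turns $\K$ into a sequence space and $\mu$ into a product
measure. For each $\lambda\ge0$, a diagonal rescaling of $\mu$ has as
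its characteristic function the indicator of the set where the symbol
of $D^\alpha$ is at most $\lambda$. We use these measures as laws of
jumps, with $\lambda$ distributed according to Lebesgue measure. The
jumps with large $\lambda$ lie in small subgroups, so their sum
converges without any estimate. Existence and regularity of paths are
thus obtained together, and none of the four tools of [Ko1] named above
is needed.

The idea of mixing averages is taken from [BGPW], the description of
Gaussian measures from [E1], and the expansion in characters from
[Ko2]. Orthogonal bases [W, vR] and the L\'evy--It\^o method of
summing jumps are standard. Our contribution is the proof that results
from combining them. No result of the papers just mentioned is assumed.
We use only textbook facts on local fields, measures and Poisson
processes.

Theorems 1--3 below correspond to the theorems with the same numbers in
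[Ko1]. The proof of Theorem 3 uses Propositions 1--5 and is independent
of Theorems 1 and 2.

\section{An Infinite Extension in Coordinates}

1. Let $k$ be a non-Archimedean local field of characteristic zero,
with normalized absolute value $|\cdot|$, ring of integers $O$ and
prime element $\varpi$, $|\varpi|=q^{-1}$. Fix an additive character
$\chi$ of $k$ which is trivial on $O$ but not on $\varpi^{-1}O$. The
character $y\mapsto\chi(cy)$ of $O$ is trivial exactly when $|c|\le1$.
Hence, for the Haar probability measure on $O$,
\begin{equation}\label{orth}
\int_O\chi(cy)\,dy=\mathbf 1\{|c|\le1\},\qquad c\in k.
\end{equation}

Let $k=K_1\subset K_2\subset\ldots$ be extensions of finite degrees
$m_n\to\infty$, let $K=\bigcup K_n$, and let $\|\cdot\|$ be the
extension of $|\cdot|$ to $K$. The normalized traces
\[
T_n=\frac{m_n}{m_\nu}\Tr_{K_\nu/K_n}\quad\text{on }K_\nu,\qquad\nu\ge n,
\]
define $K_n$-linear maps $T_n:K\to K_n$, and $T_nT_\nu=T_n$ for
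$\nu\ge n$. In particular,
\begin{equation}\label{trace}
T_1(\xi z)=T_1(\xi\,T_nz),\qquad \xi\in K_n,\ z\in K.
\end{equation}
The space $\K$ is the projective limit of the $K_n$ under these maps,
with the projective limit topology. We write $T_nx$ for the $n$-th
component of $x\in\K$, and put
\[
\langle\xi,x\rangle=T_1(\xi\,T_nx),\qquad
\chi_\xi(x)=\chi(\langle\xi,x\rangle),\qquad \xi\in K_n .
\]
By (\ref{trace}), this does not depend on the choice of $n$.

\medskip
2. We include the usual construction of an orthogonal basis.

\begin{prop}
There is a basis $b_1,b_2,\ldots$ of $K$ over $k$ such that
$b_1,\ldots,b_{m_n}$ span $K_n$ for every $n$, and
\begin{equation}\label{basis}
q^{-1}<\|b_i\|\le1,\qquad
\Big\|\sum_i\xi_ib_i\Big\|=\max_i\|\xi_ib_i\|
\end{equation}
for all finite sums with $\xi_i\in k$.
\end{prop}

{\it Proof.} Take any basis $v_1,v_2,\ldots$ with the spanning
property. Fix $i$ and let $V$ be the span of $v_1,\ldots,v_{i-1}$. By
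local compactness, the coset $v_i+V$ contains an element $b\ne0$ of
least norm. For $v\in V$ we have $\|b\|\le\|b+v\|$, and therefore also
$\|v\|\le\max(\|b+v\|,\|b\|)=\|b+v\|$. Thus
$\|b+v\|=\max(\|b\|,\|v\|)$. By homogeneity the same is true of every
$k$-multiple of $b$. Let $b_i$ be a multiple with norm in
$(q^{-1},1]$. Induction on $i$ gives (\ref{basis}). $\quad\Box$

\medskip
From now on $\xi_i$ are the coordinates of $\xi\in K$ in this basis. By
(\ref{basis}), for $\xi\ne0$,
\begin{equation}\label{round}
q^{-1}\max_i|\xi_i|<\|\xi\|\le\max_i|\xi_i| .
\end{equation}
So the unit ball $B=\{\xi\in K:\|\xi\|\le1\}$ consists of the $\xi$
with all $\xi_i\in O$. For $x\in\K$ put $x_i=\langle b_i,x\rangle$, so
that $\langle\xi,x\rangle=\sum\xi_ix_i$.

\begin{prop}
The map $x\mapsto(x_1,x_2,\ldots)$ is a linear homeomorphism of $\K$
onto $k^{\mathbb N}$. Under it, $T_n$ corresponds to the projection
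onto the first $m_n$ coordinates.
\end{prop}

{\it Proof.} The trace form is non-degenerate, so
$z\mapsto(T_1(b_iz))_{i\le m_n}$ is an isomorphism of $K_n$ onto
$k^{m_n}$. By (\ref{trace}), these isomorphisms turn
$T_n:K_\nu\to K_n$ into the projection $k^{m_\nu}\to k^{m_n}$. Now pass
to the projective limit. $\quad\Box$

\medskip
We identify $\K$ with $k^{\mathbb N}$. This is a Polish space, so its
Borel probability measures are Radon. Such a measure is determined by
its {\it characteristic function}, the integral of $\chi_\xi$ as a
function of $\xi\in K$. Indeed, the $\chi_\xi$ with $\xi\in K_n$ give
all the characters of $k^{m_n}$ [W, Ch.~II]. By Fourier uniqueness on
locally compact abelian groups [Ru, Ch.~1] they determine the marginal
on $k^{m_n}$, and the marginals determine the measure.

\section{The Gaussian Measure}

1. Let $S=O^{\mathbb N}$, a compact subgroup of $\K$. Let $\mu$ be the
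product of the Haar probability measures on the factors $O$. It is the
Haar measure of $S$, and we regard it as a measure on $\K$. By
(\ref{orth}),
\begin{equation}\label{mu}
\int\chi_\xi\,d\mu=\prod_i\mathbf 1\{|\xi_i|\le1\}=\mathbf 1_B(\xi).
\end{equation}
This is the equality by which the Gaussian measure is defined in [Ko1],
so the two measures coincide.

Let $\mathcal E_n$ be the space of functions $\varphi\circ T_n$ with
$\varphi:K_n\to\mathbb C$ locally constant, and let
$\mathcal E(\K)=\bigcup\mathcal E_n$. Those functions for which
$\varphi$ can be taken with compact support form the set
$\mathcal D(\K)$.

\medskip
2. Denote by $q_n$, $e_n$ and $d_n$ the cardinality of the residue field
of $K_n$, the ramification index of $K_n/k$, and the exponent of its
different. The definition of $d_n$ says that, for $z\in K_n$,
\begin{equation}\label{diff}
\Tr_{K_n/k}(\xi z)\in O\ \text{ for all }\xi\in B\cap K_n
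\quad\Longleftrightarrow\quad\|z\|\le q_n^{d_n/m_n}.
\end{equation}

\begin{teo}
(a) The set $S$, which has full measure, is given by
\[
S=\{x\in\K:\ \|T_nx\|\le q_n^{d_n/m_n}\|m_n\|\ \text{ for all }n\}.
\]
(b) A shift by $y\in S$ preserves $\mu$.\newline
(c) A shift by $y\notin S$ takes $\mu$ to a measure singular to
$\mu$.\newline
(d) If $a\in K_n$ and $\|a\|=q^{N/e_n}$, then
$\operatorname{ess\,sup}_x|\langle a,x\rangle|=q^{\lceil N/e_n\rceil}$.
\newline
(e) $\mathcal D(\K)$ is dense in $L_s(\mu)$ for $1\le s<\infty$.
\end{teo}

{\it Proof.} (a) In coordinates it is clear that $x\in S$ if and only
if $\langle\xi,x\rangle\in O$ for all $\xi\in B$. Apply (\ref{diff}) to
$z=m_n^{-1}T_nx$ for each $n$.

(b), (c) The shifted measure is the Haar measure carried over to the
coset $y+S$, which either equals $S$ or is disjoint from it.

(d) The homomorphism $x\mapsto\sum a_ix_i$ maps $S$ onto the ball in
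$k$ of radius $\max|a_i|$, and so takes $\mu$ to the Haar measure of
that ball. By (\ref{round}), the radius is the least integer power of
$q$ that is not less than $\|a\|$.

(e) The sets $\mathcal D(\K)$ and $\mathcal E(\K)$ have the same
restrictions to $S$, since $\varphi$ may be multiplied by the indicator
of the compact open set $T_nS$. These restrictions form a unital
algebra which is closed under conjugation and separates points. By the
Stone--Weierstrass theorem it is dense in $C(S)$, hence in $L_s(\mu)$.
$\quad\Box$

\section{Characters and Fractional Differentiation}

1. On $S$, the character $\chi_a$ depends only on the coset $a+B$.

\begin{prop}
On $S$, every $f\in\mathcal E_n$ is a finite sum $\sum c_a\chi_a$ with
$a\in K_n$ pairwise incongruent modulo $B$.
\end{prop}

{\it Proof.} A locally constant function on the compact group $O^{m_n}$
factors through the finite group $(O/\varpi^lO)^{m_n}$ for some $l$. It
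is therefore a linear combination of the characters of this group.
These are the $\chi_a$ with $a_1,\ldots,a_{m_n}$ running over
representatives of $\varpi^{-l}O/O$. $\quad\Box$

\medskip
The Fourier transform is $(\mathcal Ff)(\xi)=\int\chi_\xi f\,d\mu$,
$\xi\in K$. For $f$ as in Proposition 3, (\ref{mu}) gives
\begin{equation}\label{fourier}
(\mathcal Ff)(\xi)=\sum c_a\mathbf 1_B(\xi+a).
\end{equation}
In particular $c_a=(\mathcal Ff)(-a)$, so $\mathcal Ff$ determines $f$
on $S$.

\begin{teo}
A function $F$ on $K$ belongs to $\mathcal F\mathcal E_n$ if and only
if (i) on each $K_\nu$, $\nu\ge n$, it is locally constant with compact
support; (ii) it is constant on the cosets of $B$; (iii) it vanishes at
all points whose distance from $K_n$ exceeds $1$.
\end{teo}

{\it Proof.} By (\ref{fourier}), $\mathcal F\mathcal E_n$ is spanned by
the indicators of the cosets $a+B$, $a\in K_n$, and these satisfy
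(i)--(iii). Conversely, the distance to $K_n$ is attained, by local
compactness. So (ii) and (iii) say that $F$ is constant on each such
coset and vanishes outside their union. The cosets cut $K_n$ into
disjoint open sets, so by (i) $F$ is non-zero on only finitely many of
them. $\quad\Box$

\medskip
2. Fix $\alpha>0$. The operator $D^\alpha$ is defined on
$\mathcal E(\K)$ as $\mathcal F^{-1}\Delta^\alpha\mathcal F$, where
\[
\Delta^\alpha(\xi)=
\begin{cases}\|\xi\|^\alpha,&\|\xi\|>1,\\ 0,&\|\xi\|\le1.\end{cases}
\]
By the ultrametric inequality, $\Delta^\alpha(\xi)=\Delta^\alpha(a)$
whenever $\xi+a\in B$. Thus (\ref{fourier}) shows that $D^\alpha$ is
well defined and multiplies each $c_a$ by $\Delta^\alpha(a)$.

The transform $\mathcal F$ sees only the restriction of $f$ to $S$, so
this determines $D^\alpha f$ only on $S$. We extend it to all of $\K$
by requiring that $D^\alpha$ commute with shifts. Explicitly, for
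$f\in\mathcal E(\K)$ and $x\in\K$,
\begin{equation}\label{D}
\text{if }\ f(x+y)=\sum c_a\chi_a(y)\ \text{ for }y\in S,\quad
\text{then }\ (D^\alpha f)(x)=\sum c_a\Delta^\alpha(a).
\end{equation}
Such an expansion exists by Proposition 3 applied to $f(x+\cdot)$. For
$x\in S$, (\ref{D}) agrees with the original definition, because a
shift by $x$ multiplies $c_a$ by $\chi_a(x)$.

\section{The Process and Its Heat Equation}

1. For $\lambda\ge0$, let $l_i(\lambda)$ be the largest integer $l$
such that $\Delta^\alpha(\varpi^{-l}b_i)\le\lambda$. It is a
non-decreasing, hence Borel, function of $\lambda$. Define
\[
A_\lambda y=\big(\varpi^{l_i(\lambda)}y_i\big)_{i\ge1},\qquad y\in S.
\]

\begin{prop}
We have $A_\lambda S\subset S$ for all $\lambda\ge0$, and
$A_\lambda S\subset\varpi^lS$ if $l\ge1$ and $\lambda\ge q^{l\alpha}$.
Moreover,
\begin{equation}\label{key}
\int\chi_\xi(A_\lambda y)\,d\mu(y)
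=\mathbf 1\{\Delta^\alpha(\xi)\le\lambda\},\qquad\xi\in K.
\end{equation}
\end{prop}

{\it Proof.} Since $\|b_i\|\le1$, we have $\Delta^\alpha(b_i)=0$ and
$\Delta^\alpha(\varpi^{-l}b_i)\le q^{l\alpha}$. This gives the
inclusions. By (\ref{orth}), the integral is $1$ if
$|\xi_i|\le q^{l_i(\lambda)}$ for all $i$, and $0$ otherwise. Since
$\Delta^\alpha$ is a non-decreasing function of the norm, this
condition means that $\Delta^\alpha(\xi_ib_i)\le\lambda$ for all $i$.
By (\ref{basis}), that is equivalent to $\Delta^\alpha(\xi)\le\lambda$.
$\quad\Box$

\medskip
2. For $j=0,1,\ldots$ and $r=1,2,\ldots$ take the following mutually
independent objects: Poisson processes $N_j(t)$ of rate $1$, random
numbers $\lambda_{jr}$ uniform on $[j,j+1]$, and random elements
$Y_{jr}$ of $S$ with law $\mu$. Put
\begin{equation}\label{X}
Z_j(t)=\sum_{r=1}^{N_j(t)}A_{\lambda_{jr}}Y_{jr},\qquad
X(t)=\sum_{j=0}^\infty Z_j(t).
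\end{equation}
The $Z_j$ are independent compound Poisson processes in $S$. Their
paths are right-continuous step functions.

\begin{prop}
The series (\ref{X}) converges uniformly in $t\ge0$. Its sum is an
$S$-valued process with independent stationary increments, $X(0)=0$,
and
\begin{equation}\label{char}
\E\,\chi_\xi(X(t))=e^{-t\Delta^\alpha(\xi)},\qquad\xi\in K.
\end{equation}
\end{prop}

{\it Proof.} By Proposition 4, all the terms with $j\ge q^{l\alpha}$
lie in $\varpi^lS$. This is a group, so every finite sum of such terms
lies in it as well. Hence the series converges uniformly in $t$ for the
complete metric $\sup_i|x_i-y_i|$ on $S$, and a fortiori in $\K$. The
partial sums have independent stationary increments, and this property
passes to the limit.

By (\ref{key}), the characteristic function of one jump of $Z_j$ is
$1-w_j(\xi)$, where
\[
w_j(\xi)=\int_j^{j+1}\mathbf 1\{\lambda<\Delta^\alpha(\xi)\}\,d\lambda .
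\]
Conditioning on $N_j(t)$, we get
\[
\E\,\chi_\xi(Z_j(t))
=e^{-t}\sum_{r=0}^\infty\frac{t^r}{r!}\,(1-w_j(\xi))^r=e^{-tw_j(\xi)}.
\]
Since $\sum_jw_j(\xi)=\Delta^\alpha(\xi)$, independence and bounded
convergence give (\ref{char}). $\quad\Box$

\medskip
Let $\pi(t,\cdot)$ be the law of $X(t)$. It is the only probability
measure with characteristic function (\ref{char}), and this is how the
heat measure is defined in [Ko1]. As the increments are independent and
stationary, $x+X(t)$ is a Markov process starting at $x\in\K$, with
transition function $P(t,x,\Lambda)=\pi(t,\Lambda-x)$. It is therefore
the process of [Ko1]. Its semigroup is
\[
(U_tf)(x)=\E f(x+X(t)).
\]
Since $S$ is compact, this is defined for every $f\in\mathcal E(\K)$,
bounded or not.

\begin{teo}
(a) The Markov process with transition function $P$ is stochastically
continuous, and the paths $x+X(t)$ are right-continuous with left
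limits.\newline
(b) Its generator is $-D^\alpha$ in the following sense. For
$f\in\mathcal E(\K)$, the function $u(x,t)=(U_tf)(x)$ belongs to
$\mathcal E(\K)$ for each $t$, and
\[
\frac{\partial u}{\partial t}+D^\alpha u=0,\qquad u(x,0)=f(x),
\]
for all $x\in\K$ and $t\ge0$.\newline
(c) The measure $\mu$ is invariant for the process.
\end{teo}

{\it Proof.} (a) Each path is a uniform limit of right-continuous step
functions, so it is right-continuous with left limits. It is continuous
at every time at which no $N_j$ jumps. A given $t$ is almost surely
such a time, which proves stochastic continuity.

(b) Let $f\in\mathcal E_n$. Fix $x$ and write
$f(x+y)=\sum c_a\chi_a(y)$ for $y\in S$, a finite sum with $a\in K_n$.
Since $y+X(t)\in S$, (\ref{char}) gives
\[
u(x+y,t)=\sum c_ae^{-t\Delta^\alpha(a)}\chi_a(y),\qquad y\in S.
\]
The value $u(x,t)$ depends on $x$ only through $T_nx$. As $T_nS$ is
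open in $K_n$, the formula shows that this dependence is locally
constant. So $u(\cdot,t)\in\mathcal E_n$, and by (\ref{D})
\[
(D^\alpha u)(x,t)=\sum c_a\Delta^\alpha(a)e^{-t\Delta^\alpha(a)}
=-\frac{\partial u}{\partial t}(x,t).
\]
The initial condition holds because $X(0)=0$.

(c) The measure $\mu$ is invariant under shifts from $S$, and
$X(t)\in S$. By Fubini's theorem, for every Borel set $\Lambda$,
\[
\int P(t,x,\Lambda)\,d\mu(x)=\E\,\mu(\Lambda-X(t))=\mu(\Lambda).
\quad\Box
\]

{\bf Remark.} Let $W$ be a standard exponential variable and let $Y$ be
independent of it with law $\mu$. By (\ref{key}), for $t>0$ the element
$A_{W/t}Y$ has characteristic function
$\mathbf P\{W\ge t\Delta^\alpha(\xi)\}=e^{-t\Delta^\alpha(\xi)}$. Its
law is therefore $\pi(t,\cdot)$. This is the counterpart, for
$D^\alpha$, of the mixture formula of [BGPW].

\medskip
3. The laws we have constructed do not depend on the basis, since their
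characteristic functions do not. Suppose finally that all the $K_n/k$
are Galois, and let $g\in\operatorname{Gal}(K/k)$. Then $g$ commutes
with the maps $T_n$, so it acts componentwise on $\K$, and
$\langle\xi,gx\rangle=\langle g^{-1}\xi,x\rangle$. It also preserves
$\|\cdot\|$. By (\ref{mu}) and (\ref{char}), the measures $\mu$ and
$\pi(t,\cdot)$ are $g$-invariant, and hence so are $P$ and $D^\alpha$.

\end{document}
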